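\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\Rad}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{\bfseries Supersonic particles in a scalar wave field: global attraction, Cherenkov deceleration and scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

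\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We study the long-time behavior of nonrelativistic extended particles coupled to a scalar wave field in three dimensions. Such particles can move faster than the waves. For one particle in a confining potential, Komech, Kopylova and Spohn proved attraction to the stationary states when the trajectory is planar, and left the general case open. We prove it for all trajectories and all finite-energy data, under a condition on the coupling that is weaker than Wiener's. Relaxation to rest also holds for finitely many particles in a smooth inhomogeneous medium. The proof converts the spatial extension of a particle into a temporal regularization of a moving point source, and continues the field around the trace of that source. For one unconfined particle in a homogeneous medium, we show that the mean speed over long time intervals is below the wave speed for every nonzero radial coupling. Under our condition on the coupling, a free particle with any initial speed scatters to a subsonic soliton and a free wave in the energy norm.
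\end{abstract}

\noindent\textit{Keywords:} wave--particle system, radiation damping, Cherenkov radiation, global attraction, unique continuation.
\medskip

\noindent\textit{2020 Mathematics Subject Classification:} Primary 35B40; Secondary 35L05, 35B60, 37K40.

\section{Introduction}

An accelerated particle coupled to a wave field emits energy, and a particle that outruns the waves emits energy even without acceleration. These effects are radiation damping and Cherenkov friction. They are expected to bring a finite-energy motion to rest or to a uniform subsonic motion, although the coupled system is Hamiltonian \cite{Spohn,KKS}. We prove this for nonrelativistic particles in a scalar field, where nothing keeps the particle speed below the wave speed.

A relativistic particle is always slower than the waves. In that case, attraction to stationary states in a confining potential was proved in \cite{KSK}, and attraction to solitons in the absence of a potential in \cite{KS98}. The Maxwell field was treated in \cite{KS00}. These results assume the Wiener condition, which says that the Fourier transform of the charge density has no real zeros. Scattering in the energy norm was obtained for weak coupling \cite{IKS,Germain} and for data near a soliton \cite{IKV}. Komech, Kopylova and Spohn \cite{KKS} considered a nonrelativistic particle in a confining potential. They proved attraction to stationary states assuming the Wiener condition, pointwise decay of the initial fields, and a planar trajectory. They posed the extension to general trajectories as an open problem. Their argument inverts the retarded time $s\mapsto s-\omega\cdot q(s)$ of the trajectory $q$, which is monotone when the direction $\omega$ is almost normal to the plane of motion. A general supersonic trajectory need not admit any such direction.

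Related work concerns Hamiltonian friction and radiationless motion. Deceleration by Cherenkov emission has been proved for a particle in a Bose gas, where the field is dispersive \cite{FG,Leger}. Schott \cite{Schott} found that a charged sphere can move periodically without radiating, and further examples were given in \cite{BW,Goedecke}. Pearle \cite{Pearle} showed that a radiationless subluminal electron stays close to a uniformly moving point. For a rotating charge with fixed center, the Wiener condition was weakened in \cite{Kunze}. Our main tool comes from inverse problems. Qiu, Xu and Zhao \cite{QXZ} proved that boundary measurements determine a moving point source in an inhomogeneous medium. They regularize the field in time and apply unique continuation in the complement of the spatial trace of the trajectory. This needs neither a subsonic source nor an explicit Green function.

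Let $n\in C^\infty(\R^3)$ be positive and equal to one outside a compact set. Put
\[
 P=n(x)\partial_t^2-\Delta,\qquad A=-n^{-1}\Delta,\qquad g=n(x)\dd x^2 .
\]
The operator $A$ is self-adjoint on $L^2(\R^3,n\dd x)$, and waves travel with unit speed in the distance $d_g$. Let $\rho\in C_c^\infty(\R^3)$ be real, radial, nonzero, and supported in $|x|\leq R$. With the convention $\widehat f(k)=\int e^{-ik\cdot x}f(x)\dd x$, the even function
\[
 \kappa(s)=\int_{\R^2}\rho(s,x')\dd x'
\]
is supported in $[-R,R]$ and satisfies $\widehat\kappa(|k|)=\widehat\rho(k)$. The density of a particle centered at $y$ is
\begin{equation}
 \rho_y=n\,\widehat\kappa(\sqrt A)\,(n^{-1}\delta_y).
 \label{eq:density}
\end{equation}
It is smooth and supported in $d_g(\cdot,y)\leq R$. It equals the rigid density $\rho(x-y)$ whenever $n=1$ near the ball $|x-y|\leq R$.

For $N$ particles with masses $m_j>0$, real charges $e_j$ and positions $q=(q_1,\ldots,q_N)$, the equations of motion are
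\begin{align}
 P\varphi&=-\sum_{j=1}^Ne_j\rho_{q_j(t)}(x),\label{eq:field}\\
 m_j\ddot q_j&=-\nabla_{q_j}V(q)-e_j\int\varphi(x,t)\,\nabla_y\rho_y(x)\big|_{y=q_j(t)}\dd x.
 \label{eq:particle}
\end{align}
We assume that $V\in C^2(\R^{3N})$ is bounded below and that $\nabla V$ and $D^2V$ are bounded on each sublevel set of $V$. This covers $V=0$ and all confining potentials, that is, those tending to $+\infty$ at infinity. We write $Y=(\varphi,\partial_t\varphi)$ and consider solutions with $Y\in C(\R;\F)$, where $\F=\dot H^1(\R^3)\times L^2(\R^3)$. For $n\equiv1$, $N=1$ and $m_1=e_1=1$, this is the system of \cite{KKS}. We denote by $U(t)$ the unitary group of $\Box=\partial_t^2-\Delta$ on $\F$, and by $G=\delta(t-|x|)/(4\pi|x|)$ the retarded fundamental solution of $\Box$.

We use two conditions on the coupling:
\begin{gather}
 \{\lambda\in\R:\widehat\kappa(\lambda)=0\}\ \text{contains no infinite arithmetic progression},
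 \label{eq:progression}\\
 \sum_{j\in J}e_j\neq0\quad\text{for every nonempty }J\subset\{1,\ldots,N\}.
 \label{eq:charges}
\end{gather}
The Wiener condition implies \eqref{eq:progression}, but the converse is false. Indeed, convolving a Wiener density with the indicator of the unit ball creates zeros at the nonzero roots of $\tan\lambda=\lambda$. These tend to $\pi/2$ modulo $\pi$ without reaching it, so they contain no infinite progression. Neither condition can be omitted; see Remark~\ref{rem:examples}.

We first prove that, under \eqref{eq:progression} and \eqref{eq:charges}, bounded particles that do not radiate are at rest, with no assumption that they are subsonic (Theorem~\ref{thm:silent}). An explicit correction of the field replaces the densities $\rho_{q_j(t)}$ by point sources regularized in time by $\kappa$, and the method of \cite{QXZ} then applies. We deduce that every solution with bounded trajectories is attracted to the stationary states (Theorem~\ref{thm:confined}). This solves the problem posed in \cite{KKS}. An unconfined particle presents a second difficulty, because it could keep overtaking its own radiation. We exclude this by an ergodic argument and obtain soliton resolution for arbitrary initial speeds (Theorem~\ref{thm:free}). The system is reversible, so we state the results only for $t\to+\infty$.

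Section~\ref{sec:silent} treats radiationless motions. Sections~\ref{sec:confined} and~\ref{sec:free} deal with confined and unconfined dynamics. Appendix~\ref{app:well} contains the existence theory, and Appendix~\ref{app:rad} the facts about radiation fields that we need.

\section{Radiationless motions: arbitrary speeds}\label{sec:silent}

In this section the trajectories are prescribed for all times, and only the field equation is imposed. Absence of radiation is expressed by requiring the field to be stationary, in a uniformly moving frame, far from the particles.

\begin{theorem}\label{thm:silent}
Assume \eqref{eq:progression} and \eqref{eq:charges}. Let $q_1,\ldots,q_N\in C^1(\R;\R^3)$ have bounded derivatives, and suppose that all $q_j(t)-vt$ are bounded for some $v\in\R^3$. If $v\neq0$, assume also that $n\equiv1$. Let $\varphi\in L^1_{\loc}(\R^3\times\R)$ solve \eqref{eq:field}, and suppose that, for some $r>0$,
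\begin{equation}
 (\partial_t+v\cdot\nabla)\varphi=0\qquad\text{in }\{|x-vt|>r\}.
 \label{eq:silent}
\end{equation}
Then $\dot q_j\equiv v$ for every $j$, and $(\partial_t+v\cdot\nabla)\varphi=0$ everywhere.
\end{theorem}

We prepare the proof with three lemmas. The first passes from extended particles to regularized point sources, the second continues the field around their traces, and the third removes the regularization.

\begin{lemma}\label{lem:corrector}
For every continuous $a:\R\to\R^3$ there is $C_a\in L^\infty(\R;L^2(\R^3))$ such that
\begin{equation}
 PC_a=\int\kappa(t-s)\,\delta_{a(s)}\dd s-\rho_{a(t)}.
 \label{eq:corrector}
\end{equation}
Moreover, $C_a(x,t)=0$ unless $d_g(x,a(s))\leq R$ for some $s$ with $|s-t|\leq R$.
\end{lemma}

\begin{proof}
For $\lambda\geq0$, set
\[
 \chi(t,\lambda)=\int_{|t|}^\infty\kappa(s)\frac{\sin((s-|t|)\lambda)}{\lambda}\dd s .
\]
This function is even in $t$ and vanishes for $|t|\geq R$. One integration by parts gives $|\chi|\leq C(1+\lambda^2)^{-1}$. For $t\neq0$ we have $(\partial_t^2+\lambda^2)\chi=\kappa(t)$. At $t=0$, the derivative $\partial_t\chi$ jumps by $-2\int_0^\infty\kappa(s)\cos(s\lambda)\dd s=-\widehat\kappa(\lambda)$. Hence
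\begin{equation}
 (\partial_t^2+\lambda^2)\chi=\kappa(t)-\widehat\kappa(\lambda)\delta(t).
 \label{eq:chi}
\end{equation}
Define
\begin{equation}
 C_a(\cdot,t)=\int\chi(t-s,\sqrt A)\,(n^{-1}\delta_{a(s)})\dd s .
 \label{eq:Ca}
\end{equation}
The map $y\mapsto\delta_y$ is bounded and continuous into $H^{-2}$, and $\chi(t,\sqrt A):H^{-2}\to L^2$ is uniformly bounded. Thus $C_a\in L^\infty(\R;L^2)$. Since $P=n(\partial_t^2+A)$, \eqref{eq:corrector} follows from \eqref{eq:chi} and \eqref{eq:density}. The support statement follows from finite propagation for $\sin(s\sqrt A)/\sqrt A$ with $0\leq s\leq R$.
\end{proof}

We use the following form of Tataru's theorem \cite{Tataru}. Let $D\subset\R^3$ be open and connected, and let $w$ be a smooth solution of $Pw=0$ in $D\times(t_0-T,t_0+T)$. Suppose that $w$ vanishes on $B\times(t_0-T,t_0+T)$ for an open set $B\subset D$. Then $w(x,t_0)=0$ whenever $x$ is joined to $B$ by a path in $D$ of $g$-length less than $T$. This is \cite[Theorem~3.24]{LL}, since conjugation by $n^{1/4}$ turns $n^{-1}P$ into $\partial_t^2-\Delta_g$ plus a smooth time-independent potential.

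The next lemma adapts the argument of \cite[Section~2]{QXZ} to motions that last forever. The full trace of such a motion may be dense in an open set. However, the time needed for continuation does not depend on the curves that are removed, so a finite part of the trace suffices.

\begin{lemma}\label{lem:continuation}
Let $a_1,\ldots,a_p:\R\to\R^3$ be Lipschitz, and let $w\in L^1_{\loc}(\R^3\times\R)$ satisfy
\[
 \supp Pw\subset\{(a_l(s),t):1\leq l\leq p,\ |t-s|\leq R\}.
\]
If $w=0$ on $B\times\R$ for some open ball $B$, then $w=0$.
\end{lemma}

\begin{proof}
Let $w_\eps$ be the convolution of $w$ in time with a mollifier supported in $(-\eps,\eps)$, where $\eps<1$. Fix $t_0\in\R$, and let $r$ be so large that $B\subset\{|x|<r\}$. Put
\[
 T=2r\max\sqrt n+1,\qquad
 K=\bigcup_{l=1}^p a_l\big([t_0-T-R-1,\,t_0+T+R+1]\big).
\]
The set $K$ is compact and has measure zero. In $(\R^3\setminus K)\times(t_0-T,t_0+T)$ we have $\Delta\partial_t^jw_\eps=n\partial_t^{j+2}w_\eps$ for all $j\geq0$. Since $w_\eps\in C^\infty(\R;H^{-2}_{\loc})$, repeated use of interior elliptic regularity shows that $w_\eps$ is smooth there.

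Let $x\notin K$ with $|x|<r$. If a segment $[x,z]$ meets $K$, then $z$ lies in the cone $\{x+\alpha(y-x):y\in K,\ \alpha\geq1\}$. This cone is a countable union of Lipschitz images of rectangles in $\R^2$, so it has measure zero. We can therefore choose $z\in B$ with $[x,z]\cap K=\varnothing$. The segment has $g$-length less than $T$. Unique continuation in a thin neighborhood of it gives $w_\eps(x,t_0)=0$.

Thus the locally integrable function $w_\eps(\cdot,t_0)$ vanishes almost everywhere in $|x|<r$. Since $r$ and $t_0$ are arbitrary, $w_\eps=0$. Let $\eps\to0$.
\end{proof}

Set
\begin{equation}
 \Lambda=\{0\}\cup\{\lambda\in\R:\widehat\kappa(\lambda)=0\}.
 \label{eq:Lambda}
\end{equation}
The function $\widehat\kappa$ is entire, nonzero, and of exponential type. By Jensen's formula, $\Lambda$ has $O(L)$ points in $[-L,L]$ as $L\to\infty$. We need two classical results.
\begin{enumerate}
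\renewcommand{\labelenumi}{(\alph{enumi})}
\item \emph{Meyer's theorem} \cite{Meyer}; see \cite[Section~4]{KL}. Let $\mu$ be a measure on $\R$ with closed discrete support, whose masses take finitely many values. Suppose that $\mu$ is a tempered distribution and that $\widehat\mu$ is a measure with $|\widehat\mu|([-L,L])=O(L)$. Then, for each $s\neq0$, the set $\{t:\mu(\{t\})=s\}$ differs by a finite set from a finite union of two-sided arithmetic progressions.
\item \emph{The Skolem--Mahler--Lech theorem} \cite{Lech}. For nonzero complex numbers $z_1,\ldots,z_p$ and complex $w_1,\ldots,w_p$, the set of $m\in\mathbb Z$ with $\sum_lw_lz_l^m=0$ is the union of a finite set and finitely many complete residue classes.
\end{enumerate}
Our use of (a) follows the analysis of tilings of the line by Kolountzakis and Lagarias \cite{KL}.

\begin{lemma}\label{lem:levels}
Assume \eqref{eq:progression} and \eqref{eq:charges}. Let $f_1,\ldots,f_N\in C^1(\R;\R)$ have bounded derivatives, and set $F_c=\sum_je_j\one_{\{f_j>c\}}$. If $\kappa*F_c$ is constant for every $c\in\R$, then every $f_j$ is constant.
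\end{lemma}

\begin{proof}
Let $N_c(L)$ be the number of pairs $(j,t)$ with $|t|\leq L$ and $f_j(t)=c$. The area formula gives $\int N_c(L)\dd c\leq CL$. By Fatou's lemma and Sard's theorem, almost every $c$ is a regular value of all $f_j$ and satisfies
\begin{equation}
 \liminf_{L\to\infty}N_c(L)/L<\infty.
 \label{eq:crossings}
\end{equation}
Fix such a $c$. Then $\mu=F_c'$ is a measure with closed discrete support, and its masses take finitely many values.

By hypothesis, $\lambda\widehat\kappa(\lambda)\widehat F_c=0$, so $\supp\widehat F_c\subset\Lambda$. Since $F_c$ is bounded and $\Lambda$ is discrete, no derivatives of Dirac masses occur, and
\[
 \widehat F_c=2\pi\sum_{\lambda\in\Lambda}b_\lambda\delta_\lambda,\qquad
 b_\lambda=\lim_{L\to\infty}\frac1{2L}\int_{-L}^LF_c(t)e^{-i\lambda t}\dd t .
\]
Integration by parts and \eqref{eq:crossings} give $\sup_\lambda|\lambda b_\lambda|<\infty$. Thus $|\widehat\mu|([-L,L])=O(L)$.

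By (a) and inclusion--exclusion, $\mu$ is a finite linear combination of counting measures of progressions, plus a measure with finite support. The Fourier transform of the last measure is both absolutely continuous and purely atomic, so that measure vanishes. Grouping the progressions with commensurable steps, we write $\mu$ as a finite sum of periodic measures $\mu_i$ with pairwise incommensurable periods $T_i$.

Suppose that some $\mu_i$ is nonzero. Its Fourier coefficients have the form $\sum_lw_lz_l^m$ and do not all vanish. By (b), they are nonzero for all $m$ in an infinite arithmetic progression of positive integers. The other summands have no Fourier mass at the frequencies $2\pi m/T_i$. These frequencies therefore belong to $\Lambda$, contrary to \eqref{eq:progression}. Hence $F_c'=0$ for almost every $c$.

For $h\in C_c^\infty(\R)$, it follows that the continuous function $\sum_je_jh(f_j(t))=\int h'(c)F_c(t)\dd c$ is constant. So the measure $\sum_je_j\delta_{f_j(t)}$ does not depend on $t$. By \eqref{eq:charges}, its support is $\{f_1(t),\ldots,f_N(t)\}$. Each $f_j$ is continuous and takes values in a fixed finite set, so it is constant.
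\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:silent}]
For $\tau\in\R$, set
\[
 \nu^\tau(t)=\sum_je_j\delta_{q_j(t+\tau)-\tau v},\qquad u=\sum_je_jC_{q_j}-\varphi .
\]
By Lemma~\ref{lem:corrector}, $u$ is locally integrable and $Pu=\kappa*_t\nu^0$. After increasing $r$, we have $u=-\varphi$ for $|x-vt|>r$.

The function $w(x,t)=u(x+\tau v,t+\tau)-u(x,t)$ satisfies $Pw=\kappa*_t(\nu^\tau-\nu^0)$, because $v=0$ or $n\equiv1$. By \eqref{eq:silent}, it vanishes at all times on every ball at distance greater than $r$ from the set $\R v$. Lemma~\ref{lem:continuation} gives $w=0$. Consequently,
\begin{equation}
 (\partial_t+v\cdot\nabla)u=0,\qquad \kappa*_t(\nu^\tau-\nu^0)=0\quad(\tau\in\R).
 \label{eq:point-identity}
\end{equation}
By weak continuity, the second identity holds for each $t$ as an identity of finite measures on $\R^3$.

If $v=0$, then $\kappa*_t\nu^0$ is independent of time. Evaluate it on the half-spaces $\{x_i>c\}$. Lemma~\ref{lem:levels}, applied to each coordinate, shows that all $q_j$ are constant.

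If $v\neq0$, let $h\in C_c^\infty(\R^3)$. The continuous function $t\mapsto\langle\nu^\tau(t)-\nu^0(t),h\rangle$ has compact support, and its convolution with $\kappa$ is zero. Its Fourier transform is entire, so it vanishes. Thus $\nu^\tau(0)=\nu^0(0)$ for all $\tau$. By \eqref{eq:charges} and continuity, each $q_j(\tau)-\tau v$ is constant.

In both cases $\dot q_j\equiv v$. Formula \eqref{eq:Ca} then gives $(\partial_t+v\cdot\nabla)C_{q_j}=0$, and the assertion about $\varphi$ follows from \eqref{eq:point-identity}.
\end{proof}

\section{Long-time behavior: confined particles}\label{sec:confined}

We now return to the coupled system. For a configuration $q\in\R^{3N}$, define the static field and the effective potential by
\[
 \varphi_q=-\frac1{4\pi|x|}*\sum_je_j\rho_{q_j},\qquad
 W(q)=V(q)-\frac12\|\nabla\varphi_q\|_{L^2}^2 .
\]
Differentiation shows that the right-hand side of \eqref{eq:particle} with $\varphi=\varphi_q$ is $-\nabla_{q_j}W(q)$. The stationary states are therefore the pairs $(\varphi_q,q)$ with $\nabla W(q)=0$. If $n\equiv1$ and $N=1$, then $W-V$ is constant.

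\begin{theorem}\label{thm:confined}
Assume \eqref{eq:progression} and \eqref{eq:charges}. Let $(\varphi,q)$ be a finite-energy solution of \eqref{eq:field}--\eqref{eq:particle} such that $q$ is bounded for $t\geq0$. This holds for every solution if $V$ is confining. Then, as $t\to+\infty$,
\begin{equation}
 \dot q(t)\to0,\qquad\ddot q(t)\to0,\qquad\nabla W(q(t))\to0,\qquad
 \varphi(t)-\varphi_{q(t)}\to0\ \text{ in }L^2_{\loc}.
 \label{eq:relaxation}
\end{equation}
If the critical points of $W$ are isolated, then $q(t)$ converges to one of them. If $n\equiv1$, there is $\Phi\in\F$ such that
\begin{equation}
 \|Y(t)-(\varphi_{q(t)},0)-U(t)\Phi\|_\F\to0 ,
 \label{eq:confined-scattering}
\end{equation}
and the solution converges to the set of stationary states in the local energy seminorms.
\end{theorem}

For a source $f(x,t)$ and $\omega\in S^2$, the radiation field is
\begin{equation}
 \Rad f(\theta,\omega)=\partial_\theta\int f(x,\theta+\omega\cdot x)\dd x .
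 \label{eq:radiation}
\end{equation}
For a path $a$ we write $\theta^a_\omega(s)=s-\omega\cdot a(s)$. The radiation field of $\one_I(t)\rho(x-a(t))$, where $I$ is an interval, is
\begin{equation}
 \Rad_I[a](\theta,\omega)=\int_I\kappa'(\theta-\theta^a_\omega(s))\dd s .
 \label{eq:path-radiation}
\end{equation}
We first show that the limits of a solution under time translation do not radiate. As in \cite{KSK}, the reason is that the total radiated energy is finite.

\begin{lemma}\label{lem:limit}
Let $(\varphi,q)$ be a finite-energy solution with $q$ bounded for $t\geq0$. Every sequence $t_l\to+\infty$ has a subsequence along which
\[
 q(t_l+\cdot)\to\bar q\ \text{ in }C^2_{\loc}(\R),\qquad
 \varphi(\cdot,t_l+\cdot)\to\bar\varphi\ \text{ in }C_{\loc}(\R;L^2_{\loc}).
\]
The limit solves \eqref{eq:field}--\eqref{eq:particle}, satisfies $\bar\varphi(t)\in\dot H^1$, and obeys \eqref{eq:silent} with $v=0$.
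\end{lemma}

\begin{proof}
The convergence follows from the bounds in Proposition~\ref{prop:well} and the Arzel\`a--Ascoli and Rellich theorems. The equations and the $\dot H^1$ bound pass to the limit.

Choose $\zeta\in C^\infty(\R^3)$ that equals one for $|x|\geq r$ and vanishes on a ball containing $\supp(n-1)$ and all $\supp\rho_{q_j(t)}$ with $t\geq0$. For $t\geq0$, the function $\psi=\zeta\varphi$ has bounded energy and solves
\[
 \Box\psi=f:=-2\nabla\zeta\cdot\nabla\varphi-\varphi\Delta\zeta .
\]
The source $f$ is bounded and continuous with values in $L^2$, and it is supported in $|x|\leq r$. By Lemma~\ref{lem:representation}, $\Rad(\one_{[0,T]}f)$ is bounded in $L^2(\R\times S^2)$ uniformly in $T$. It equals $\Rad f$ for $r<\theta<T-r$. Hence $\Rad f\in L^2((r,\infty)\times S^2)$.

The translates $f(\cdot,t_l+\cdot)$ converge weakly in $L^2_{\loc}$ to some $\bar f\in L^\infty(\R;L^2)$. Their radiation fields tend to zero in $L^2_{\loc}$, so $\Rad\bar f=0$. Now $\psi$ is the sum of a free finite-energy wave and $G*(\one_{\{t>0\}}f)$. The translates of the free wave tend to zero weakly. By Huygens' principle, on a compact set the translates of the second term depend only on the values of $f(\cdot,t_l+\cdot)$ on a fixed compact set. Therefore $\zeta\bar\varphi=G*\bar f$, and Lemma~\ref{lem:rellich} gives \eqref{eq:silent}.
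\end{proof}

The next lemma turns relaxation into scattering. We state it for moving particles, since it is used again in Section~\ref{sec:free}. For $|v|<1$, the soliton field is
\[
 S_v=(s_v,-v\cdot\nabla s_v)\in\F,\qquad
 \widehat s_v(k)=-\frac{\widehat\rho(k)}{|k|^2-(k\cdot v)^2}.
\]
It depends continuously on $v$.

\begin{lemma}\label{lem:scattering}
Let $n\equiv1$. Suppose that a finite-energy solution satisfies $\ddot q(t)\to0$ and $\limsup|\dot q_j(t)|<1$ as $t\to+\infty$, and that all $q_j-q_1$ are bounded for $t\geq0$. Then there is $\Phi\in\F$ such that
\begin{equation}
 \Big\|Y(t)-\sum_je_jS_{\dot q_j(t)}(\cdot-q_j(t))-U(t)\Phi\Big\|_\F\to0 .
 \label{eq:scattering}
\end{equation}
\end{lemma}

\begin{proof}
Choose $t_0\geq0$ and $c_1<1$ with $|\dot q_j(t)|\leq c_1$ for $t\geq t_0$. For such $t$, let $Z(t)=Y(t)-\sum_je_jS_{\dot q_j(t)}(\cdot-q_j(t))$. The map $\T$ of Lemma~\ref{lem:representation} satisfies
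\[
 \T U(-t)\big[S_{\dot q_j(t)}(\cdot-q_j(t))\big]
 =\frac{\kappa(\theta-\theta_\omega^{q_j}(t))}{1-\omega\cdot\dot q_j(t)}.
\]
Differentiating this expression in $t$ and using \eqref{eq:duhamel} and \eqref{eq:path-radiation}, we obtain
\[
 \T\big[U(-t_0)Z(t_0)-U(-t)Z(t)\big]=Q_t
 :=\sum_je_j\int_{t_0}^t\kappa(\theta-\theta_\omega^{q_j}(s))
 \frac{\omega\cdot\ddot q_j(s)}{(1-\omega\cdot\dot q_j(s))^2}\dd s .
\]
Since $Z$ is bounded in $\F$, the functions $Q_t$ are bounded in $L^2(\R\times S^2)$. By Fatou's lemma, their pointwise limit $Q_\infty$ belongs to $L^2$.

Let $L=R+\max_j\sup_{t\geq0}|q_j-q_1|$. Each $\theta_\omega^{q_j}$ has derivative at least $1-c_1$ on $[t_0,\infty)$. Thus $Q_t=Q_\infty$ for $\theta<\theta_\omega^{q_1}(t)-L$, and $Q_t=0$ for $\theta>\theta_\omega^{q_1}(t)+L$. In the remaining strip, only times $s\in[t-C,t]$ contribute to $Q_t$. It follows that
\[
 \|Q_t-Q_\infty\|_{L^2}\leq
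 \big\|\one_{\{\theta\geq\theta_\omega^{q_1}(t)-L\}}Q_\infty\big\|_{L^2}
 +C\sup_{s\geq t-C}|\ddot q(s)|\longrightarrow0 .
\]
As $\T$ is a multiple of an isometry, $U(-t)Z(t)$ converges in $\F$. Its limit is the required $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:confined}]
Let $(\bar\varphi,\bar q)$ be any limit given by Lemma~\ref{lem:limit}. By Theorem~\ref{thm:silent}, both $\bar q$ and $\bar\varphi$ are independent of time. Equation \eqref{eq:field} and $\bar\varphi\in\dot H^1$ give $\bar\varphi=\varphi_{\bar q}$, and \eqref{eq:particle} gives $\nabla W(\bar q)=0$. Since the sequence $t_l$ was arbitrary, \eqref{eq:relaxation} follows.

The set of limit points of $q(t)$ is connected and consists of critical points of $W$. If these are isolated, it is a single point.

For $n\equiv1$, Lemma~\ref{lem:scattering} applies. Since $\dot q_j\to0$ and $\sum_je_jS_0(\cdot-q_j)=(\varphi_q,0)$, it gives \eqref{eq:confined-scattering}. The local energy of $U(t)\Phi$ tends to zero, by Huygens' principle and approximation by compactly supported data. This proves the last assertion.
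\end{proof}

\begin{remark}\label{rem:examples}
Theorem~\ref{thm:confined} is false without \eqref{eq:charges}. Two particles with opposite charges and equal masses can oscillate together in a harmonic potential while $\varphi=0$.

It is also false without \eqref{eq:progression}, by the mechanism of Schott \cite{Schott}. Let $n\equiv1$, $N=1$ and $e_1=1$. Let $\rho$ be the convolution of a radial test function with the uniform measure on the sphere of radius $\pi$, so that $\widehat\kappa$ vanishes at all nonzero integers. For $q(t)=r(\cos t,\sin t,0)$, the measure $\kappa*_t\delta_q$ is a constant multiple of arc length on the circle. By Lemma~\ref{lem:corrector}, the smooth field $\varphi=-G*\rho_q$ equals $C_q-G*(\kappa*_t\delta_q)$. It is a static Newtonian potential outside a ball, so it has finite energy. It rotates rigidly with $q$. Since $\chi$ is even in $t$, the function $\varphi(\cdot,0)$ is even in $x_2$ and in $x_3$. The force exerted by the field is therefore radial and of constant size, and a suitable radial confining potential makes $(\varphi,q)$ a solution. For $r>1$ this particle is supersonic at all times.
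\end{remark}

\section{Long-time behavior: an unconfined particle}\label{sec:free}

In this section $n\equiv1$, $N=1$ and $e_1=1$, and the trajectory may be unbounded. The retarded time $\theta_\omega^q(t)$ is then not known to tend to infinity, so the particle might keep meeting the waves it has emitted. The first part of the following theorem rules this out for every density, including those of Remark~\ref{rem:examples}.

\begin{theorem}\label{thm:free}
Let $(\varphi,q)$ be a finite-energy solution of \eqref{eq:field}--\eqref{eq:particle}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item There are $c_0<1$ and $L_0>0$, depending only on $\rho$, $m_1$, $\inf V$ and the energy, such that
\begin{equation}
 |q(t)-q(s)|\leq c_0|t-s|+L_0\qquad(s,t\in\R).
 \label{eq:mean-speed}
\end{equation}
\item If \eqref{eq:progression} holds, then $\ddot q(t)\to0$ and $\limsup|\dot q(t)|\leq c_0$ as $t\to+\infty$, and \eqref{eq:scattering} holds for some $\Phi\in\F$.
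\item If \eqref{eq:progression} holds and $V=0$, then $\dot q(t)\to v_+$ for some $v_+$ with $|v_+|<1$, and
\[
 \|Y(t)-S_{v_+}(\cdot-q(t))-U(t)\Phi\|_\F\to0\qquad(t\to+\infty).
\]
\end{enumerate}
\end{theorem}

We work with Lipschitz paths $a:\R\to\R^3$ normalized by $a(0)=0$, and with the shifts $\sigma_ta=a(t+\cdot)-a(t)$. They satisfy
\begin{equation}
 \Rad_I[\sigma_ta](\theta,\omega)=\Rad_{I+t}[a](\theta+\theta_\omega^a(t),\omega).
 \label{eq:shift}
\end{equation}
Call $\omega$ an \emph{escape direction} for $a$ if $\liminf_{|s|\to\infty}\theta^a_\omega(s)/s>0$. In such a direction, $\Rad_\R[a]$ is well defined and smooth in $\theta$.

Since $0$ is isolated in $\Lambda$, we can fix a real Schwartz function $\eta$ with $\int\eta=1$ and $\supp\widehat\eta\cap\Lambda=\{0\}$. Let $H(\theta)=\int_{-\infty}^\theta\eta$. For an escape direction, the integral
\[
 b_\omega(a)=\int_\R\big[H(-\theta_\omega^a(s))-\one_{\{s<0\}}\big]\dd s
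\]
converges absolutely. The next identity shows that $b_\omega$ controls the deviation of a radiationless path from uniform motion. It is an analogue, for arbitrary speeds, of the result of Pearle \cite{Pearle}.

\begin{lemma}\label{lem:drift}
If $\omega$ is an escape direction for $a$ and $\Rad_\R[a](\cdot,\omega)=0$, then there is $\alpha\in\R$ such that
\begin{equation}
 b_\omega(\sigma_ta)-b_\omega(a)=\alpha\,\theta_\omega^a(t)-t\qquad(t\in\R).
 \label{eq:drift}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the image of Lebesgue measure under $\theta_\omega^a$. Then $\mu([-L,L])=O(L)$ and $\kappa'*\mu=0$, so $\supp\widehat\mu\subset\Lambda$. Hence $\eta*\mu$ is a polynomial. Its $L^1$ norm on $[-L,L]$ is $O(L)$, so it is a constant $\alpha$. A change of variables gives
\[
 b_\omega(\sigma_ta)=\int_\R\big[H(\theta_\omega^a(t)-\theta_\omega^a(s))-\one_{\{s<t\}}\big]\dd s .
\]
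Subtracting $b_\omega(a)$ and using Fubini's theorem, we obtain $\int_0^{\theta_\omega^a(t)}(\eta*\mu)(\theta)\dd\theta-t$. This is \eqref{eq:drift}.
\end{proof}

\begin{lemma}\label{lem:cherenkov}
For $M>0$, let $X$ be the set of paths $a$ with $a(0)=0$, Lipschitz constant at most $M$, and $\|\Rad_I[a]\|_{L^2(\R\times S^2)}\leq M$ for every bounded interval $I$. There are $c_0<1$ and $L_0$, depending only on $M$ and $\rho$, such that every $a\in X$ satisfies \eqref{eq:mean-speed}.
\end{lemma}

\begin{proof}
By the Arzel\`a--Ascoli theorem and Fatou's lemma, $X$ is compact under locally uniform convergence. By \eqref{eq:shift}, $\sigma_t$ is a continuous flow on $X$. It suffices to find $T>0$ with $|a(T)|<T$ for all $a\in X$. Indeed, cutting $[s,t]$ into intervals of length $T$ then gives \eqref{eq:mean-speed} with $c_0=\max_X|a(T)|/T$ and $L_0=MT$. Suppose, to the contrary, that for each integer $l\geq1$ there is $a_l\in X$ with $|a_l(l)|\geq l$.

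\medskip\noindent\textit{Step 1: an ergodic motion with mean speed at least one.}
A subsequence of the measures $l^{-1}\int_0^l\delta_{\sigma_ta_l}\dd t$ converges weakly to an invariant probability measure on $X$. For every $a\in X$,
\begin{equation}
 \Big|\int_0^t(\sigma_sa)(1)\dd s-a(t)\Big|\leq M .
 \label{eq:birkhoff}
\end{equation}
Hence the mean of $a(1)$ under the limit measure has norm at least one. By ergodic decomposition, there is an ergodic invariant probability measure, with expectation $\E$, such that $v=\E\,a(1)$ satisfies $|v|\geq1$. Birkhoff's theorem and \eqref{eq:birkhoff} give $a(t)/t\to v$ as $t\to\pm\infty$, almost surely. Thus, almost surely, every point of the nonempty open set $\Sigma=\{\omega\in S^2:\omega\cdot v<1\}$ is an escape direction.

\medskip\noindent\textit{Step 2: no radiation in the escape directions.}
Fatou's lemma gives $\|\Rad_\R[a]\|_{L^2(\R\times\Sigma)}\leq M$ almost surely. Put
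\[
 J_L(a)=\int_\Sigma\int_{-L}^L|\Rad_\R[a]|^2\dd\theta\dd\omega .
\]
By \eqref{eq:shift} and dominated convergence, $J_L(\sigma_ta)\to0$ almost surely as $t\to+\infty$. Since $J_L\leq M^2$ and $\E J_L(\sigma_ta)$ does not depend on $t$, we have $\E J_L=0$ for all $L$. By Fubini's theorem, almost every $\omega\in\Sigma$ has the property that $\Rad_\R[a](\cdot,\omega)=0$ almost surely.

\medskip\noindent\textit{Step 3: tightness of the fluctuations.}
Fix such an $\omega$ and put $\beta=1-\omega\cdot v>0$. Divide \eqref{eq:drift} by $t$ and let $t\to+\infty$. The left-hand side tends to zero in probability, because the law of $b_\omega(\sigma_ta)$ does not depend on $t$. The right-hand side tends to $\alpha\beta-1$. Hence $\alpha=1/\beta$ almost surely, and \eqref{eq:drift} becomes
\[
 \omega\cdot(a(t)-vt)=\beta\big(b_\omega(a)-b_\omega(\sigma_ta)\big).
\]
Using three linearly independent directions, we conclude that the random vectors $a(t)-vt$, $t\in\R$, form a tight family.

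\medskip\noindent\textit{Step 4: radiation near the Cherenkov cone.}
By tightness, there is $\lambda_0\in(0,1/4]$ such that
\[
 \E\big|e^{-i\lambda\omega\cdot(a(s)-vs)}-1\big|\leq\tfrac14
 \qquad(0\leq\lambda\leq\lambda_0,\ \omega\in S^2,\ s\in\R).
\]
For $T\geq1$, the band $\Sigma_T=\{\omega\in S^2:1-1/T\leq\omega\cdot v\leq1\}$ has area $2\pi/(T|v|)$, since $|v|\geq1$. Let $\omega\in\Sigma_T$, $0\leq s\leq T$ and $0\leq\lambda\leq\lambda_0$. Then $|\lambda(1-\omega\cdot v)s|\leq1/4$, and therefore $|\E e^{i\lambda\theta_\omega^a(s)}-1|\leq1/2$. Plancherel's theorem and Jensen's inequality give
\[
 M^2\geq\E\|\Rad_{[0,T]}[a]\|_{L^2}^2
 \geq\frac1{2\pi}\int_{\Sigma_T}\int_0^{\lambda_0}\lambda^2\widehat\kappa(\lambda)^2
 \Big|\int_0^T\E e^{i\lambda\theta_\omega^a(s)}\dd s\Big|^2\dd\lambda\dd\omega
 \geq\frac{T}{4|v|}\int_0^{\lambda_0}\lambda^2\widehat\kappa(\lambda)^2\dd\lambda .
\]
The last integral is positive, so letting $T\to\infty$ gives a contradiction.
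\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
After a spatial translation, we may assume that $q(0)=0$. By Proposition~\ref{prop:well} and Lemma~\ref{lem:representation}, $q$ belongs to the set $X$ of Lemma~\ref{lem:cherenkov}, with $M$ depending only on the quantities listed in (i). This proves (i).

To prove (ii), note that \eqref{eq:mean-speed} gives
\begin{equation}
 \theta_\omega^q(t)-\theta_\omega^q(s)\geq(1-c_0)(t-s)-L_0\qquad(t\geq s,\ \omega\in S^2).
 \label{eq:escape}
\end{equation}
Every direction is thus an escape direction, and $\Rad_\R[q]\in L^2(\R\times S^2)$ by Fatou's lemma. Let $t_l\to+\infty$. Along a subsequence, $\sigma_{t_l}q$ converges in $C^2_{\loc}$ to a path $a$, which also satisfies \eqref{eq:mean-speed} and \eqref{eq:escape}. By \eqref{eq:shift}, the functions $\Rad_\R[\sigma_{t_l}q]$ tend to zero in $L^2_{\loc}$. By \eqref{eq:escape}, they converge locally uniformly to $\Rad_\R[a]$. Hence $\Rad_\R[a]=0$.

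Inequality \eqref{eq:escape} also shows that $b_\omega(\sigma_ta)$ is bounded in $t$. By Lemma~\ref{lem:drift}, $\alpha\theta_\omega^a(t)-t$ is bounded, so $\alpha\neq0$ and $\omega\cdot a(t)$ differs from a linear function by a bounded one. Thus $a(t)-vt$ is bounded for some $v$, and $|v|\leq c_0$. Lemma~\ref{lem:rellich} now shows that the field $-G*\rho_a$ satisfies \eqref{eq:silent}. By Theorem~\ref{thm:silent}, $\dot a\equiv v$. Since the sequence $t_l$ was arbitrary, $\ddot q(t)\to0$ and $\limsup|\dot q(t)|\leq c_0$. Lemma~\ref{lem:scattering} completes the proof of (ii).

For (iii), define the field momentum by $\Pi(\psi_0,\psi_1)=-\int\psi_1\nabla\psi_0\dd x$. It is a continuous quadratic map on $\F$, invariant under translations and under $U(t)$. The total momentum $m_1\dot q+\Pi(Y)$ is conserved. By Lemma~\ref{lem:representation},
\[
 \T\big[(U(t)\Phi)(\cdot+q(t))\big](\theta,\omega)=\T\Phi(\theta+\theta_\omega^q(t),\omega),
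\]
so $(U(t)\Phi)(\cdot+q(t))$ tends to zero weakly in $\F$. For large $t$, the fields $S_{\dot q(t)}$ stay in a compact subset of $\F$. When we insert \eqref{eq:scattering} into the total momentum, the cross terms therefore tend to zero. Hence $m_1\dot q(t)+\Pi(S_{\dot q(t)})$ converges. By Plancherel's theorem,
\[
 m_1v+\Pi(S_v)=\nabla_v\left(\frac{m_1|v|^2}{2}
 +\frac1{2(2\pi)^3}\int\frac{|\widehat\rho(k)|^2}{|k|^2-(k\cdot v)^2}\dd k\right).
\]
The function in parentheses is strictly convex on $|v|<1$, so its gradient is continuous and injective. Thus $\dot q(t)$ has only one limit point $v_+$. Replacing $S_{\dot q(t)}$ by $S_{v_+}$ in \eqref{eq:scattering} proves (iii).
\end{proof}

\begin{remark}
The proofs use compactness and give no rates of convergence. When $n\not\equiv1$, Theorem~\ref{thm:confined} allows trapped rays and caustics, but it gives convergence of the field only in $L^2_{\loc}$.
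\end{remark}

\appendix

\section{Well-posedness}\label{app:well}

For one particle in a homogeneous medium, the following statement is standard; see \cite[Lemma~2.1]{KSK} and \cite{KKS}.

\begin{proposition}\label{prop:well}
For all initial data in $\F\times\R^{6N}$, the system \eqref{eq:field}--\eqref{eq:particle} has a unique solution with $Y\in C(\R;\F)$ and $q\in C^3(\R)$. The energy
\[
 \mathcal H=\sum_j\frac{m_j|\dot q_j|^2}{2}+V(q)
 +\frac12\int\big(n|\partial_t\varphi|^2+|\nabla\varphi|^2\big)\dd x
 +\sum_je_j\int\varphi\rho_{q_j}\dd x
\]
is conserved. For fixed $n,\rho,m_j,e_j$, the quantities $\|Y\|_\F$, $|\dot q|$ and $V(q)-\inf V$ are bounded in terms of $\mathcal H-\inf V$. The derivatives $\ddot q$ and $\dddot q$ are bounded. In the setting of Section~\ref{sec:free} with $V=0$, the momentum $m_1\dot q+\Pi(Y)$ is conserved.
\end{proposition}

\begin{proof}
By elliptic regularity, the powers of $1+A$ generate the usual Sobolev scale. Since $\widehat\kappa$ decreases rapidly, $\widehat\kappa(\sqrt A)$ maps $H^{-s}$ to $H^s$ for every $s$. Thus $y\mapsto\rho_y$ is smooth into each $H^s$, with bounded derivatives. The formula $\widehat\kappa(\sqrt A)=\int\kappa(s)\cos(s\sqrt A)\dd s$ and finite propagation give the locality properties stated after \eqref{eq:density}. Together with $\dot H^1\subset L^6$, this yields
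\begin{equation}
 \sup_y\Big|\int\varphi\,\partial_y^\gamma\rho_y\dd x\Big|\leq C_\gamma\|\nabla\varphi\|_{L^2}
 \label{eq:coupling-bound}
\end{equation}
for every multi-index $\gamma$.

The equation $P\varphi=0$ generates a unitary group on $\F$ with the norm given by the field energy. The other terms of the system are Lipschitz on bounded sets. The contraction principle gives a unique local solution. For this solution, the derivative of the field energy is $-\sum_je_j\int\partial_t\varphi\,\rho_{q_j}\dd x$. With \eqref{eq:particle}, this proves that $\mathcal H$ is conserved. Now \eqref{eq:coupling-bound} gives the bounds on $Y$, $\dot q$ and $V(q)$, and hence global existence. Equation \eqref{eq:particle} and its time derivative bound $\ddot q$ and $\dddot q$.

In the setting of Section~\ref{sec:free}, spatial mollification gives $\frac{\mathrm d}{\mathrm dt}\Pi(Y)=\int\rho(x-q)\nabla\varphi\dd x$. This equals $-m_1\ddot q$ when $V=0$.
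\end{proof}

\section{Radiation field representation}\label{app:rad}

We use the translation representation of Lax and Phillips \cite{LP}. For $\Psi=(\psi_0,\psi_1)\in\F$, set
\[
 z(\lambda,\omega)=\widehat\psi_1(\lambda\omega)-i\lambda\widehat\psi_0(\lambda\omega),\qquad
 \T\Psi(\theta,\omega)=\frac1{2\pi}\int_\R e^{-i\lambda\theta}(-i\lambda)z(\lambda,\omega)\dd\lambda .
\]

\begin{lemma}\label{lem:representation}
We have $\|\T\Psi\|_{L^2(\R\times S^2)}^2=8\pi^2\|\Psi\|_\F^2$ and
\[
 \T\big[(U(t)\Psi)(\cdot-y)\big](\theta,\omega)=\T\Psi(\theta+t+\omega\cdot y,\omega),\qquad
 \T S_v=\frac{\kappa(\theta)}{1-\omega\cdot v}.
\]
If $\Psi=(\psi,\partial_t\psi)\in C([t_1,t_2];\F)$ and $\Box\psi=f\in C([t_1,t_2];L^2)$ has compact support, then
\begin{equation}
 \T\big[U(-t_2)\Psi(t_2)-U(-t_1)\Psi(t_1)\big]=\Rad(\one_{[t_1,t_2]}f).
 \label{eq:duhamel}
\end{equation}
\end{lemma}

\begin{proof}
Plancherel's theorem and polar coordinates give
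\[
 \|\T\Psi\|_{L^2}^2=\frac1{2\pi}\sum_\pm\int_{\R^3}\big|\widehat\psi_1\pm i|k|\widehat\psi_0\big|^2\dd k=8\pi^2\|\Psi\|_\F^2 .
\]
Translation by $y$ multiplies $z$ by $e^{-i\lambda\omega\cdot y}$. For $\Psi=S_v$, we have $-i\lambda z=\widehat\kappa(\lambda)/(1-\omega\cdot v)$. The equation $\Box\psi=f$ becomes $\partial_tz=-i\lambda z+\widehat f(\lambda\omega,t)$. Thus $U(t)$ multiplies $z$ by $e^{-i\lambda t}$, and
\[
 e^{i\lambda t}z\big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\int e^{i\lambda(s-\omega\cdot x)}f(x,s)\dd x\dd s .
\]
Fourier inversion in $\lambda$ proves all the assertions.
\end{proof}

The last lemma is a time-dependent form of Rellich's lemma. Its proof uses the expansion in powers of $1/|x|$ of Wilcox \cite{Wilcox} and Friedlander \cite{Friedlander}.

\begin{lemma}\label{lem:rellich}
Let $|v|<1$, and let $f\in L^\infty(\R;L^2(\R^3))$ be supported in a tube $\{|x-vt|\leq r_0\}$. If $\Rad f=0$, then $G*f$ satisfies \eqref{eq:silent} for some $r$ depending only on $r_0$ and $v$.
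\end{lemma}

\begin{proof}
Light cones and null slabs meet the tube in compact sets. Hence $G*f$ is well defined and locally integrable, and the hypothesis says that
\[
 \iint f(x,t)\,h'(t-\omega\cdot x)\dd x\dd t=0\qquad(h\in C_c^\infty(\R),\ \omega\in S^2).
\]
This condition is preserved by space-time mollification and by Lorentz boosts, and $G$ is invariant under boosts. We may therefore assume that $f$ is smooth with bounded derivatives, that $v=0$, and that $f$ is supported in $|x|\leq r_1$, where $r_1$ depends only on $r_0$ and $v$.

Let $\xi$ be a Schwartz function with $\widehat\xi\in C_c^\infty(\R\setminus\{0\})$. Then $f_\xi=\xi*_tf$ is entire in $t$ and bounded on horizontal strips. Put $x=\omega/z$ and $t=\theta+1/z$ with $z>0$. The retarded integral becomes
\[
 z^{-1}(G*f_\xi)(x,t)=\frac1{4\pi}\int f_\xi\Big(y,\theta+\frac{1-D}{z}\Big)\frac{\dd y}{D},
 \qquad D=(1-2z\,\omega\cdot y+z^2|y|^2)^{1/2}.
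\]
The right-hand side is holomorphic in $|z|<1/(3r_1)$ and smooth in $(\theta,\omega)$. Write it as $\sum_{m\geq0}w_m(\theta,\omega)z^m$. Each $w_m$ is a finite sum of integrals of time derivatives of $f_\xi(y,\theta+\omega\cdot y)$ against polynomials. It is therefore bounded, and its Fourier transform in $\theta$ is supported in $\supp\widehat\xi$. In particular, $\partial_\theta w_m=0$ implies $w_m=0$.

The hypothesis gives $\partial_\theta w_0=0$. The wave equation in $|x|>3r_1$ gives
\[
 2(m+1)\partial_\theta w_{m+1}=-\big(\Delta_{S^2}+m(m+1)\big)w_m .
\]
By induction, all $w_m$ vanish. Thus $\xi*_t(G*f)=0$ for $|x|>3r_1$ and every such $\xi$. For these $x$, the bounded function $(G*f)(x,\cdot)$ has Fourier transform supported at the origin, so it is constant.
\end{proof}

\end{document}
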